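\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand\Mm{{\mathcal M}}
\newcommand\Oo{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\ol{\overline}
\newcommand\cotimes{\mathbin{\Box}}

\title{Flat inclusions into finitely generated Hopf algebras\\ are free up to matrices}
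\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplansky conjectured that a Hopf algebra $H$ is free over any Hopf subalgebra $A$. The conjecture is false, and has largely been replaced by the problem of flatness. We show that for finitely generated $H$ with bijective antipode the two problems are the same up to matrices: $H$ is flat over $A$ if and only if $M_m(H)$ is free over $M_m(A)$ for some $m$. If $A$ has infinite index and $H$ is generated by $N$-dimensional comodules then every $m\ge N$ works, for all $A$ at once, and this extends to quantum homogeneous spaces. For an exact sequence of Hopf algebras $A\to H\to C$ over an algebraically closed field one can even take $m=1$, unless $C$ has a non-zero integral and its simple comodules have bounded dimension. Cosemisimple examples show that the bound $N$ is optimal for all prime powers $N$, and that finite generation cannot be omitted.
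\end{abstract}

\noindent {\em Keywords: Kaplansky's conjecture, free module, faithfully flat, cosemisimple Hopf algebra, quantum homogeneous space, chip-firing}

\tableofcontents

\section*{Introduction}

A group algebra is free over the group algebra of a subgroup, with any set of coset representatives as a basis. The first conjecture in \cite{Ka} predicted that every Hopf algebra $H$ is likewise free over every Hopf subalgebra $A$. This holds if $H$ is pointed (\cite{Ra77}) or finite dimensional (\cite{NZ}), and if $A$ is finite dimensional and $H$ is weakly finite (\cite{Sk07}). It fails in general (\cite{OS}), even for the coordinate ring of $SL_2$ (\cite{Ra80}).

Most later work has therefore aimed at the weaker conclusion of faithful flatness, as proposed in \cite[Question 3.5.4]{Mo}. This too can fail (\cite{Scha,Sk25b}), but it is known for large classes, such as commutative Hopf algebras (\cite{Ta72}), noetherian PI Hopf algebras (\cite[Corollary 3.3]{HTWZ}), and, by the theorem of Chirvasitu that prompted this paper, cosemisimple Hopf algebras (\cite[Theorem 2.1]{Ch14}).

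We ask how much of the original conjecture was lost in this retreat. Flatness over a Hopf subalgebra is known to imply projectivity (\cite{MW,Sch92}). It implies freeness when $A$ is finite dimensional (\cite[Theorem 2.4]{Sch93}), and when $A$ is noetherian one has Bass's theory of big projective modules (\cite{Ba}). For general $A$, for instance the Hopf subalgebras of free compact quantum groups, neither tool applies.

The answer is that for finitely generated $H$, all that is lost is a finite direct power. Writing $H^m$ for the direct sum of $m$ copies of the $A$-module $H$, we prove
\[
 H\text{ is flat over }A\quad\Longleftrightarrow\quad H^m\text{ is free over }A\text{ for some }m\ge 1.
\]
Antipodes are assumed bijective, but there is no finiteness condition on $A$ and no restriction on the field. For finitely generated Hopf algebras, each of the flatness theorems above thereby becomes a freeness theorem. Flatness itself remains a hypothesis: we establish no new case of it, and do not decide whether it holds for all noetherian or all co-Frobenius Hopf algebras.

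The main case is that of infinite index, meaning that the coalgebra $C=H/HA^+$ is infinite dimensional. There $H$ is a direct sum of projective $A$-modules indexed by the simple $C$-comodules, and each $H$-comodule of dimension $N$ allows one to exchange $N$ copies of a summand for a sum of others. These exchanges are the moves of a chip-firing game, and to find free summands we must bring chips to the trivial comodule from arbitrarily far away. We show that this is possible by using the occupation measure of a random walk as a potential.

The paper is organized as follows. Section~\ref{se.prelim} fixes conventions and sets up the decomposition of $H$ and the exchange relations.

Section~\ref{se.main} proves the equivalence displayed above (Theorem~\ref{th.main}). In infinite index we obtain a bound on $m$ independent of $A$, valid for all coideal subalgebras over which $H$ is faithfully flat on both sides (Theorem~\ref{th.infinite}). In finite index $n$ the result is a Lagrange formula $H^m\cong A^{mn}$ (Theorem~\ref{th.finite}). Proposition~\ref{prop.big} and Theorem~\ref{th.normal} give broad conditions under which $H$ itself is free.

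In Section~\ref{se.sharp} we use Chern classes to show that these statements are sharp, already for the CQG algebras of compact quantum group theory.

\section{Preliminaries}\label{se.prelim}

We work over a field $k$, and use the standard notation of \cite{Mo}. {\em All Hopf algebras, Hopf subalgebras included, have bijective antipodes.} This is automatic in the cosemisimple case. ``Finitely generated'' means finitely generated as a Hopf algebra in this sense.

Modules and comodules are right ones unless otherwise stated. For a module $P$ we write $P^m$ and $P^{(\NN)}$ for the direct sums of $m$ and of countably many copies of $P$, and $P\mid Q$ means that $P$ is isomorphic to a direct summand of $Q$.

The letter $W$ always denotes a non-zero finite dimensional comodule over the Hopf algebra $H$, and $W^*$ is its dual. Since the antipode is bijective, every such comodule is itself a dual. We write $H_{\le N}$ for the subalgebra generated by the matrix coefficients of all $W$ with $\dim W\le N$. It is a Hopf subalgebra. If $H$ is finitely generated then it has countable dimension, and $H=H_{\le N}$ for some $N$.

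For a coalgebra $C$, let $\widehat C$ be the set of isomorphism classes of simple comodules. The multiplicity $[V:X]\in\NN\cup\{\infty\}$ of $X\in\widehat C$ in a comodule $V$ is the supremum of its Jordan--H\"older multiplicities in the finite dimensional subcomodules of $V$.

\subsection{Quantum homogeneous spaces}

Let $A\le H$ be a right coideal subalgebra, $A^+=A\cap\ker\varepsilon$, and $C=H/HA^+$. Then $C$ is a left $H$-module coalgebra. We denote the quotient map by $h\mapsto\ol h$ and the trivial comodule $k\ol 1\le C$ by $\one$.

\begin{definition}
We call $A$ a {\em quantum homogeneous space} if $H$ is left and right faithfully flat over $A$. The {\em index} of $A$ is $\dim C$.
\end{definition}

Let $\Mm^C$ be the category of $C$-comodules, and $\Mm_A^H$ that of $A$-modules in the category of $H$-comodules. The cotensor product gives a functor
\[
 R:\Mm^C\to\Mm_A^H,\qquad R(V)=V\cotimes_CH,
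\]
which preserves direct sums and directed unions. We need the following known facts.

\begin{proposition}\label{prop.known}
Let $A\le H$ be a quantum homogeneous space.
\begin{enumerate}
\item[(a)] $R$ is an equivalence, with inverse $M\mapsto M/MA^+$. It takes the inclusion $\one\le C$ to the inclusion $A\le H$.
\item[(b)] $H$ is a projective $A$-module, and the inclusion $A\le H$ has an $A$-linear retraction.
\end{enumerate}
Furthermore,
\begin{enumerate}
\item[(c)] a Hopf subalgebra $A$ over which $H$ is left or right flat is a quantum homogeneous space, and in that case all objects of $\Mm_A^H$ are projective $A$-modules.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Theorem 1]{Ta79} and (b) comes from \cite[Theorem 2.1]{MW}; see also \cite[\S\S1, 2]{Sk25a}. Part (c) combines results of \cite{Doi,MW,Sch92}, and is stated in \cite[Lemmas 1.1 and 1.2]{Sk25b}. For the rest of this section $A$ is a quantum homogeneous space.

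For $V\in\Mm^C$, the space $W\otimes V$ is a $C$-comodule via $w\otimes v\mapsto w_0\otimes v_0\otimes w_1v_1$. The functor $W\otimes-$ on $\Mm^C$ is exact, and evaluation and coevaluation make $W^*\otimes-$ its left adjoint.

\begin{lemma}\label{lem.basic}
Let $V\in\Mm^C$ and $X\in\widehat C$.
\begin{enumerate}
\item[(a)] $W\otimes C\cong C^{\dim W}$ as comodules, and $R(W\otimes V)\cong R(V)^{\dim W}$ as $A$-modules.
\item[(b)] There is a $W$ such that $X$ is a quotient of $W^*\otimes\one$ and $\one$ embeds in $W\otimes X$.
\item[(c)] If $V$ has finite (countable) dimension, then $R(V)$ is a finitely (countably) generated $A$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first isomorphism is $w\otimes c\mapsto w_0\otimes w_1c$, where $C$ coacts only on the second factor of the target. Its inverse is $w\otimes c\mapsto w_0\otimes S(w_1)c$. For the second, the mutually inverse $A$-linear maps
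\[
 w\otimes v\otimes h\mapsto w_0\otimes v\otimes w_1h,\qquad
 w\otimes v\otimes h\mapsto w_0\otimes v\otimes S(w_1)h
\]
send $W\otimes R(V)$ into $R(W\otimes V)$ and $R(W\otimes V)$ into $W\otimes R(V)$ respectively.

(b) The $C$-colinear surjection $R(X)\to R(X)/R(X)A^+\cong X$ is non-zero on some finite dimensional $H$-subcomodule, which we write as $W^*$. By adjunction there is a non-zero map $\one\to W\otimes X$.

(c) Choose an $H$-subcomodule $U\le R(V)$ of finite (countable) dimension mapping onto $R(V)/R(V)A^+\cong V$. The object $M=R(V)/UA$ of $\Mm_A^H$ satisfies $M=MA^+$, and hence vanishes.
\end{proof}

Counting composition factors in $W\otimes C\cong C^{\dim W}$ gives
\begin{equation}\label{eq.mult}
 \sum_{Z\in\widehat C}[C:Z]\,[W\otimes Z:Y]=\dim W\cdot[C:Y]\qquad(Y\in\widehat C).
\end{equation}

\begin{lemma}\label{lem.dichotomy}
The multiplicities $[C:X]$, $X\in\widehat C$, are either all finite or all infinite.
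\end{lemma}
\begin{proof}
Take $W$ as in Lemma~\ref{lem.basic}(b). Applied to $W$ and to $W^*$, equation \eqref{eq.mult} shows that $[C:X]\le\dim W\cdot[C:\one]$ and $[C:\one]\le\dim W\cdot[C:X]$.
\end{proof}

The first alternative says that the injective hulls of the simple left $C$-comodules are finite dimensional. When $C$ is a Hopf algebra, this is equivalent to the same condition on right comodules, and to the existence of a non-zero integral on $C$ (\cite[Theorem 5.3.2]{DNR}).

\subsection{Projective summands}

Let $E_X$ be the injective hull of $X\in\widehat C$, and set
\[
 d_X=\frac{\dim X}{\dim\End^C(X)},\qquad P_X=R(E_X).
\]
Thus $d_X$ is a positive integer, equal to $\dim X$ if $k$ is algebraically closed. An injective comodule $E$ is a direct sum of copies of the $E_Z$, with $E_Z$ occurring $\dim\Hom^C(Z,E)/\dim\End^C(Z)$ times (\cite{Gr}). Taking $E=C$ and applying $R$, we get an isomorphism of $A$-modules
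\begin{equation}\label{eq.decomp}
 H\cong\bigoplus_{X\in\widehat C}P_X^{d_X}.
\end{equation}
To express the relations among the summands, put
\[
 p_W(Z,Y)=\frac{[W^*\otimes Z:Y]\,\dim Y}{\dim W\,\dim Z}\qquad(Y,Z\in\widehat C).
\]
This is a stochastic matrix with finitely many non-zero entries in each row.

\begin{lemma}\label{lem.exchange}
For every $W$ and every $Y\in\widehat C$ there is an isomorphism of $A$-modules
\begin{equation}\label{eq.exchange}
 P_Y^{\dim W}\cong\bigoplus_{Z\in\widehat C}P_Z^{n_W(Y,Z)},\qquad\text{where}\quad
 n_W(Y,Z)=\dim W\cdot\frac{d_Z}{d_Y}\,p_W(Z,Y)\in\NN.
\end{equation}
Moreover $A\mid P_\one$, and for each $X\in\widehat C$ there is a $K\ge 1$ with $A\mid P_X^K$.
\end{lemma}
\begin{proof}
The functor $W\otimes-$ has an exact left adjoint, so $W\otimes E_Y$ is injective. The number of times $E_Z$ occurs in it is
\[
 \frac{\dim\Hom^C(W^*\otimes Z,E_Y)}{\dim\End^C(Z)}
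 =[W^*\otimes Z:Y]\,\frac{\dim\End^C(Y)}{\dim\End^C(Z)}=n_W(Y,Z).
\]
Now \eqref{eq.exchange} follows from Lemma~\ref{lem.basic}(a).

The inclusions $\one\le E_\one\le C$ give $A\le P_\one\le H$, and a retraction $H\to A$ restricts to $P_\one$. Finally, $n_W(X,\one)>0$ for the comodule $W$ of Lemma~\ref{lem.basic}(b), so $K=\dim W$ will do.
\end{proof}

We recognize free modules by Eilenberg's swindle, as in \cite{Ba}.

\begin{lemma}\label{lem.swindle}
A countably generated projective $A$-module $P$ with $A^{(\NN)}\mid P$ is isomorphic to $A^{(\NN)}$.
\end{lemma}
\begin{proof}
Write $P\cong Q\oplus A^{(\NN)}$ and $Q\oplus Q'\cong A^{(\NN)}$. Then
\[
 P\cong Q\oplus(Q\oplus Q')^{(\NN)}\cong(Q\oplus Q')^{(\NN)}\cong A^{(\NN)}.\qedhere
\]
\end{proof}

\section{Main results}\label{se.main}

The title refers to the following theorem.

\begin{theorem}\label{th.main}
For a Hopf subalgebra $A$ of a finitely generated Hopf algebra $H$, the following are equivalent:
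\begin{enumerate}
\item[(a)] $H$ is flat over $A$;
\item[(b)] $H^m$ is a free $A$-module for some $m\ge 1$;
\item[(c)] $M_m(H)$ is a free $M_m(A)$-module for some $m\ge 1$.
\end{enumerate}
If they hold, $A$ has infinite index and $H=H_{\le N}$, then (b) and (c) hold for every $m\ge N$.
\end{theorem}

It is a consequence of two more precise statements, one for each kind of index.

\begin{theorem}\label{th.infinite}
Let $A\le H$ be a quantum homogeneous space of countable index, and suppose that $H_{\le N}$ has infinite dimensional image in $C$. Then $H^m$ is a free $A$-module for all $m\ge N$. More generally, $H^m$ is free whenever $md_X\ge N$ for all but finitely many $X\in\widehat C$.
\end{theorem}

\begin{theorem}\label{th.finite}
Let $A\le H$ be a Hopf subalgebra of finite index $n$ over which $H$ is flat. Then $H^m\cong A^{mn}$ for some $m\ge 1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th.main}]
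Either of (b) and (c) makes $H$ a projective $A$-module. Conversely, (a) makes $A$ a quantum homogeneous space, of countable index. By the two theorems, $H^m\cong(A^m)^{(I)}$ for some $m$ and some set $I$, and in infinite index any $m\ge N$ will do. Tensoring over $A$ with the $(A,M_m(A))$-bimodule of rows of length $m$ gives $M_m(H)\cong M_m(A)^{(I)}$.
\end{proof}

\begin{corollary}\label{cor.main}
Let $H$ be a finitely generated Hopf algebra which is cosemisimple, or commutative, or noetherian and PI. Then for each Hopf subalgebra $A$ some $H^m$ is free over $A$.

If $H$ is the CQG algebra of a compact matrix quantum group with an $N$-dimensional fundamental representation, then $H^N$ is free over every right coideal $*$-subalgebra of infinite index.
\end{corollary}
\begin{proof}
Flatness over Hopf subalgebras in the three cases is proved in \cite{Ch14}, \cite{Ta72} and \cite{HTWZ} respectively. A CQG algebra is faithfully flat over its coideal $*$-subalgebras by \cite{Ch18}, on both sides because of the involution, so Theorem~\ref{th.infinite} applies to these.
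\end{proof}

We deal with finite index first.

\begin{proof}[Proof of Theorem~\ref{th.finite}]
For finite dimensional $V\in\Mm^C$ the $A$-module $R(V)$ is finitely generated projective, and $V\mapsto[R(V)]\in K_0(A)$ is additive on exact sequences. Given a homomorphism $\tau:K_0(A)\to\QQ$, consider the function
\[
 f(X)=\tau[R(X)]/\dim X
\]
on the finite set $\widehat C$. By Lemma~\ref{lem.basic}(a), $f(X)$ is an average, with positive weights, of the values of $f$ on the composition factors of $W\otimes X$. For a suitable $W$ these include $\one$. Taking for $X$ a point where $f$ is maximal, and then one where it is minimal, we find that $f$ is constant. Hence $\tau[H]=n\,\tau[A]$.

Since $\tau$ was arbitrary, $[H]-n[A]$ is torsion. There are thus $q,r\ge 1$ with $H^q\oplus A^r\cong A^{qn}\oplus A^r$. Set $P=H^{qr}$ and $F=A^{qrn}$. Using the previous isomorphism $r$ times gives $P\oplus A^r\cong F\oplus A^r$. As $A^r$ is a summand of both $P$ and $F$, it follows that $P\oplus P\cong F\oplus P\cong F\oplus F$, and we take $m=2qr$.
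\end{proof}

\begin{remark}
The last step is a special case of the fact that non-zero stably free modules have free powers, for which see \cite{Lam}. The proof works for any quantum homogeneous space of finite index for which all objects of $\Mm_A^H$ are $A$-projective, for instance when $C$ is cosemisimple.
\end{remark}

In infinite index we treat the two alternatives of Lemma~\ref{lem.dichotomy} separately. One of them requires no matrices.

\begin{proposition}\label{prop.big}
Let $A\le H$ be a quantum homogeneous space with $[C:\one]=\infty$. If $A$ has countable index, or is a Hopf subalgebra, then $H$ is a free $A$-module.
\end{proposition}
\begin{proof}
Suppose the index is countable, and write $C$ as the union of subcomodules $0=V_0\le V_1\le\cdots$ with simple successive quotients. The set $J$ of those $j$ with $V_j/V_{j-1}\cong\one$ is infinite. For $j\in J$, the injectivity of $C$ lets us extend $V_j\to\one\le C$ to an endomorphism $\xi_j$ of $C$. Let $f_j:H\to A$ be $R(\xi_j)$ followed by an $A$-linear retraction $H\to A$.

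The map $f_j$ vanishes on $R(V_{j-1})$, and since $R$ is exact there is an $h_j\in R(V_j)$ with $f_j(h_j)=1$. Every element of $H$ lies in some $R(V_i)$, so the $f_j$ define a map $H\to A^{(J)}$. The images of the $h_j$ form a unitriangular family, and so this map is onto. Lemma~\ref{lem.swindle} now applies, by Proposition~\ref{prop.known}(b) and Lemma~\ref{lem.basic}(c).

Suppose instead that $A$ is a Hopf subalgebra. Applying $R$ to a transfinite composition series of $C$ gives a filtration of $H$ with projective successive quotients. Hence $H$ is a direct sum of modules $R(X)$, $X\in\widehat C$, and each occurs infinitely often by Lemma~\ref{lem.dichotomy}. An embedding $\one\to W\otimes X$ gives an embedding $A\to R(X)^{\dim W}$ with projective cokernel. So $R(X)^{(\NN)}$ is free by Lemma~\ref{lem.swindle}, and $H$ is a direct sum of such modules.
\end{proof}

The other alternative takes some preparation. From here until the proof of Theorem~\ref{th.infinite} we assume its hypotheses, and also that all $[C:X]$ are finite.

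Measures on $\widehat C$ are regarded as row vectors, and $\delta_X$ is the unit mass at $X$. Put
\[
 \mu(X)=[C:X]\dim X.
\]
Then $d_X\le\mu(X)<\infty$, and \eqref{eq.mult} says that $\mu p_W=\mu$ for all $W$.

\begin{definition}
A {\em walk} is the arithmetic mean $p$ of finitely many matrices $p_W$ with $\dim W\le N$. For a walk $p$, a point $X\in\widehat C$ and $n\ge 1$, the associated {\em occupation measure} is the finitely supported probability measure
\[
 \nu_{X,n}=\frac{2}{n(n+1)}\sum_{j=0}^{n-1}(n-j)\,\delta_Xp^j.
\]
\end{definition}

The weights are chosen so that
\begin{equation}\label{eq.drift}
 \nu_{X,n}\,p-\nu_{X,n}=\frac{2}{n(n+1)}\Big(\sum_{j=1}^{n}\delta_Xp^j-n\,\delta_X\Big).
\end{equation}
The right hand side is strictly positive at every point of $\supp\nu_{X,n}$ other than $X$, and it tends to zero pointwise as $n\to\infty$.

\begin{lemma}\label{lem.spread}
For every finite $D\subseteq\widehat C$ and every $\epsilon>0$, there are a walk and an $n$ with $\nu_{\one,n}(D)<\epsilon$.
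\end{lemma}
\begin{proof}
Fix $c>0$ with $c\mu(D)<\epsilon$. For a walk $p$, let $O_p$ be the union of the supports of the measures $\delta_\one p^j$, $j\ge 0$. The image of $H_{\le N}$ in $C$ has a finite dimensional subcomodule $V$ with $\dim V\ge 1/c$. Each composition factor of $V$ occurs in some $W_1^*\otimes\cdots\otimes W_j^*\otimes\one$ with all $\dim W_i\le N$. We can therefore choose $p$ so that $O_p$ contains all these factors, and then
\[
 \mu(O_p)\ge\dim V\ge 1/c.
\]

Let $\nu$ be the pointwise limit of a subsequence of $(\nu_{\one,n})_n$. It is a measure of mass at most $1$ supported in $O_p$, and $\nu p\le\nu$ by \eqref{eq.drift} and Fatou's lemma. It suffices to prove that $\nu\le c\mu$.

Since $p$ preserves total mass, every finite measure $\eta$ with $\eta p\le\eta$ is invariant. This applies to $\nu$ and to $\min(\nu,c\mu)$, so their difference is invariant. Its support
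\[
 F=\{Y\in\widehat C\ |\ \nu(Y)>c\mu(Y)\}
\]
is therefore a set which the walk cannot leave. Suppose $F$ is non-empty. Then $\mu(F)<1/c$. The finite measure $\mu|_F$ satisfies $(\mu|_F)p\le\mu|_F$, and so is invariant as well. Comparing with $\mu p=\mu$, and recalling that $\mu$ is everywhere positive, we see that the walk cannot enter $F$ from outside either. As $F\subseteq O_p$, this forces first $\one\in F$ and then $F=O_p$, contradicting $\mu(O_p)\ge 1/c$.
\end{proof}

The next result produces the free summands.

\begin{proposition}\label{prop.firing}
Let $\nu=\nu_{X,n}$ be an occupation measure, and let $K\ge 1$ satisfy $A\mid P_X^K$. Let $m\ge 1$, and let $F\subseteq\supp\nu\setminus\{X\}$ be a set such that $md_Y\ge N$ for all $Y\in F$. If
\[
 1-\nu(F)\le\frac{1}{2N^2}\qquad\text{and}\qquad\nu(X)\le\frac{1}{2NK},
\]
then $A$ is a direct summand of $\bigoplus_{Y\in F}P_Y^{md_Y}$.
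\end{proposition}
\begin{proof}
A {\em configuration} is a finitely supported function $x:\widehat C\to\NN$, thought of as a pile of $x_Y$ chips at each $Y$. It determines a module, and a weight with respect to any measure $\eta$:
\[
 P(x)=\bigoplus_YP_Y^{x_Y},\qquad\langle x,\eta\rangle=\sum_Yx_Y\frac{\eta(Y)}{d_Y}.
\]
If $x_Y\ge\dim W$, then {\em firing $Y$ along $W$} means removing $\dim W$ chips from $Y$ and adding $n_W(Y,Z)$ chips at every $Z$. By \eqref{eq.exchange}, this does not change the isomorphism class of $P(x)$, and it changes $\langle x,\eta\rangle$ by
\begin{equation}\label{eq.change}
 \frac{\dim W}{d_Y}\big((\eta p_W)(Y)-\eta(Y)\big).
\end{equation}
In particular $\langle x,\mu\rangle$ is preserved. This weight bounds the total number of chips, so the result of a firing is again a configuration.

For each $Y\in\supp\nu\setminus\{X\}$ we have $(\nu p)(Y)>\nu(Y)$ by \eqref{eq.drift}. We may thus fix a comodule $W_Y$ of dimension at most $N$ with $(\nu p_{W_Y})(Y)>\nu(Y)$.

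Start from the configuration $x$ with $md_Y$ chips at each $Y\in F$ and none elsewhere. As long as some $Y\in\supp\nu\setminus\{X\}$ holds at least $N$ chips, fire it along $W_Y$. The chips remain in a fixed finite set and their number is bounded, so only finitely many configurations can arise. None arises twice, because by \eqref{eq.change} each firing strictly increases the $\nu$-weight. The process therefore stops, at a configuration $y$ with
\[
 P(y)\cong P(x),\qquad\langle y,\nu\rangle\ge\langle x,\nu\rangle=m\,\nu(F),\qquad
 y_Y\le N-1\ \text{ for }Y\in\supp\nu\setminus\{X\}.
\]

We are done if $y_X\ge K$. Otherwise, using $1/d_Y\le m/N$ on $F$ and $1/d_Y\le 1$ elsewhere,
\[
 m\,\nu(F)\le\langle y,\nu\rangle\le(K-1)\nu(X)+\frac{(N-1)m}{N}\,\nu(F)+(N-1)(1-\nu(F)).
\]
Since $m\ge 1$, this gives $\nu(F)\le N(K-1)\nu(X)+N(N-1)(1-\nu(F))$. Adding $1-\nu(F)$ to both sides yields
\[
 1\le N(K-1)\nu(X)+N^2(1-\nu(F))<\tfrac12+\tfrac12,
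\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.infinite}]
By Proposition~\ref{prop.big} and Lemma~\ref{lem.dichotomy} we may assume that all $[C:X]$ are finite. Let $D\subseteq\widehat C$ be any finite set containing $\one$ and all $Y$ with $md_Y<N$. Lemma~\ref{lem.spread} provides $\nu=\nu_{\one,n}$ with $\nu(D)<1/(2N^2)$. Proposition~\ref{prop.firing} then applies with $X=\one$, $K=1$ and $F=\supp\nu\setminus D$. So there is a finite set $F$, disjoint from $D$, with
\[
 A\ \Big|\ \bigoplus_{Y\in F}P_Y^{md_Y}.
\]
Replacing $D$ by $D\cup F$ and repeating, we obtain infinitely many pairwise disjoint sets with this property. By \eqref{eq.decomp}, $A^{(\NN)}\mid H^m$. The module $H^m$ is countably generated projective, so it is free by Lemma~\ref{lem.swindle}.
\end{proof}

\begin{remark}
For chip-firing on directed graphs see \cite{BL}. Games whose moves come from tensoring with a representation were studied in \cite{BKR} for finite groups and in \cite{GHR} for finite dimensional Hopf algebras, with the aim of computing critical groups.
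\end{remark}

Theorem~\ref{th.infinite} already shows that $H$ itself is free if only finitely many $d_X$ are smaller than $N$. When $C$ is a quotient Hopf algebra, as it is for a normal Hopf subalgebra $A$, we can also tensor on the right, and this gives a much better result.

\begin{theorem}\label{th.normal}
Let $k$ be algebraically closed, $H$ finitely generated, and $A\le H$ a quantum homogeneous space for which $C$ is a quotient Hopf algebra of $H$. Then $H$ is a free $A$-module, except possibly when $C$ has a non-zero integral and its simple comodules have bounded dimension.
\end{theorem}
\begin{proof}
If $C$ has no non-zero integral, use Proposition~\ref{prop.big}. Assume then that it has one, so that $e=\dim E_\one$ and all $[C:X]$ are finite, and that its simple comodules have unbounded dimension. Choose $N$ with $H=H_{\le N}$. The hypotheses of Theorem~\ref{th.infinite} hold.

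Suppose $Z$ is a composition factor of $Y\otimes X$, where $X,Y,Z\in\widehat C$. There is then a non-zero map $Y\otimes X\to E_Z$. By adjunction, $X$ embeds in $Y^\vee\otimes E_Z$ and $Y$ embeds in $E_Z\otimes X^\vee$, where $\vee$ denotes the appropriate left or right dual. Also $\dim E_Z\le e\dim Z$, because $Z\otimes E_\one$ is injective and contains $Z$. This has two consequences:
\begin{enumerate}
\item[(i)] for fixed $X$ and $Z$ there are only finitely many such $Y$;
\item[(ii)] if $\dim Z<N$, then $\dim Y$ lies in the interval $I_X=[\dim X/(eN),\ eN\dim X]$.
\end{enumerate}

Choose $4N^2$ simple comodules $X_l$ whose intervals $I_{X_l}$ are pairwise disjoint, and a $K$ with $A\mid P_{X_l}^K$ for all $l$. Let $D\subseteq\widehat C$ be any finite set containing all $X_l$. By (i), the set $D'$ of those $Y$ for which some $Y\otimes X_l$ has a composition factor in $D$ is finite. Take $\nu=\nu_{\one,n}$ with $\nu(D')<1/(4N^2K)$. For at least one $X$ among the $X_l$ we have
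\[
 \nu\{Y\ |\ \dim Y\in I_X\}\le 1/(4N^2).
\]

The stochastic matrix $q(Y,Z)=[Y\otimes X:Z]\dim Z/(\dim Y\dim X)$ commutes with all $p_W$, by associativity of the tensor product, and $\delta_\one q=\delta_X$. Hence $\nu_{X,n}=\nu q$. The definition of $D'$ and (ii) now give
\[
 \nu_{X,n}(D)\le\frac{1}{4N^2K},\qquad\nu_{X,n}\{Z\ |\ \dim Z<N\}\le\frac{1}{4N^2}.
\]
So Proposition~\ref{prop.firing} applies to $\nu_{X,n}$, with $m=1$ and with $F$ the set of points of $\supp\nu_{X,n}\setminus D$ of dimension at least $N$. Since $D$ can be enlarged at will, we conclude as in the proof of Theorem~\ref{th.infinite}.
\end{proof}

\section{The matrices cannot be dispensed with}\label{se.sharp}

In this section $k=\CC$. For a compact group $G$, let $\Oo(G)$ be its Hopf algebra of representative functions. Let $\Oo(U_N^+)$ be the CQG algebra of Wang's free unitary quantum group (\cite{Wa}). This is the universal $*$-algebra generated by the entries of an $N\times N$ matrix $u=(u_{ij})$ such that $u$ and $(u_{ij}^*)$ are both unitary, with $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$. All of these are cosemisimple, and hence faithfully flat over their Hopf subalgebras by \cite{Ch14}.

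\begin{theorem}\label{th.sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N$ be a prime power, $H=\Oo(U_N^+)$, and $A$ the degree zero part for the $\ZZ$-grading with $\deg u_{ij}=1$, $\deg u_{ij}^*=-1$. Then $A$ has infinite index, and $H^m$ is free over $A$ if and only if $m\ge N$.
\item[(b)] Let $N$ be a power of $2$, $H=\Oo(U(N))$ and $A=\Oo(U(N)/\{\pm1\})$. Then $A$ has index $2$, and $H^m$ is free over $A$ if and only if $N$ divides $m$.
\item[(c)] Let $H=\Oo(\prod_{i\ge1}U(4^i))$ and $A=\Oo(\prod_{i\ge 1}U(4^i)/\{\pm1\})$. Then $H^m$ is not free over $A$ for any $m\ge 1$.
\end{enumerate}
\end{theorem}

Thus the bound in Theorem~\ref{th.main} is attained, the number $m$ in Theorem~\ref{th.finite} cannot be bounded in terms of the index, and Theorem~\ref{th.main} is false for countably generated Hopf algebras.

\begin{remark}
Part (b) is a variant of Radford's example \cite{Ra80}. In (a) and (c), the idea of using Euler classes over infinite products to rule out trivial summands is borrowed from the work of Villadsen \cite{Vi} and R{\o}rdam \cite{Ro} on $C^*$-algebras.
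\end{remark}

In each of the three cases $H=\bigoplus_{g\in\Gamma}H_g$ is graded as an algebra by an abelian group, and $A=H_0$. The $H_g$ are non-zero subcoalgebras, and $S(H_g)=H_{-g}$. In (b) and (c), $\Gamma$ is the character group of the central subgroup that is factored out.

\begin{lemma}\label{lem.graded}
In this situation $A$ has index $|\Gamma|$, so if $H^m$ is free its rank is $m|\Gamma|$.

If $A^s\mid H^m$, then for every sufficiently large finite set $\Sigma\subseteq\Gamma$ there are elements $y_{ia}\in H_g$ and $z_{ia}\in H_{-g}$, indexed by $1\le i\le s$ and $a=(g,l)\in\Sigma\times\{1,\dots,m\}$, with
\[
 \sum_az_{ja}y_{ia}=\delta_{ij}.
\]
\end{lemma}
\begin{proof}
Choose $b\in H_g$ with $\varepsilon(b)=1$. For $h\in H_g$ we have $h=b_1\,(S(b_2)h)$, where $b_1\in H_g$ and $S(b_2)h\in A$. Hence $h\equiv\varepsilon(h)b$ modulo $H_gA^+$, and $H_g/H_gA^+$ is one-dimensional. The same formula shows that an $A$-linear map $f:H_g\to A$ is left multiplication by $f(b_1)S(b_2)\in H_{-g}$.

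If $A^s\mid H^m$, there are $y_i\in H^m$ and $A$-linear maps $f_j:H^m\to A$ with $f_j(y_i)=\delta_{ij}$. Let the $y_{ia}$ be the homogeneous components of $y_i$, and let the $z_{ja}$ represent the restrictions of $f_j$ to the corresponding summands.
\end{proof}

We also need a topological obstruction. Let $\ell$ be a prime, $N_1,\dots,N_r$ powers of $\ell$, and $G=\prod_iU(N_i)$. Let $T\cong(\ZZ/\ell)^r$ be the central subgroup of tuples of scalar $\ell$-th roots of unity. We identify the characters of $T$ with the linear forms in $\FF_\ell[x_1,\dots,x_r]$, the $i$-th projection being $x_i$. A function $f$ on $G$ has {\em weight} $\chi$ if $f(tg)=\chi(t)f(g)$ for $t\in T$, $g\in G$.

\begin{lemma}\label{lem.chern}
Let $\chi_1,\dots,\chi_d$ be characters of $T$. Suppose there are $s$ pointwise linearly independent continuous maps $G\to\CC^d$ whose $a$-th coordinates have weight $\chi_a$ for all $a$. Then the image of $\prod_a(1+\chi_a)$ in
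\[
 \FF_\ell[x_1,\dots,x_r]/(x_1^{N_1},\dots,x_r^{N_r})
\]
has degree at most $d-s$.
\end{lemma}
\begin{proof}
All cohomology has coefficients in $\FF_\ell$. Functions of weight $x_i$ on $U(N_i)$ are the sections of a line bundle over $U(N_i)/(\ZZ/\ell)$, whose first Chern class we also denote by $x_i$. We recall the classical argument (cf.\ \cite{Bo}) that $x_i^{N_i-1}\ne0$, dropping the index $i$.

The space $U(N)/(\ZZ/\ell)$ is homotopy equivalent to the unitary frame bundle of $L^{\oplus N}$ over $B(\ZZ/\ell)$, where $L$ is the line bundle of a faithful character. In the Serre spectral sequence, the exterior generators of $H^*(U(N))$ transgress to the Chern classes $\binom Nj c_1(L)^j$. These vanish for $0<j<N$, since $N$ is a power of $\ell$. Thus no differential before $d_{2N}$ is non-zero, and $H^*(B(\ZZ/\ell))$ injects into the cohomology of the total space in degrees below $2N$. As $c_1(L)^{N-1}\neq 0$, the claim follows.

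By the K\"unneth formula, distinct monomials $\prod x_i^{a_i}$ lie in distinct direct summands of $H^*(G/T)$, and those with all $a_i<N_i$ are non-zero. The given maps are independent sections of a rank $d$ bundle over $G/T$ with total Chern class $\prod_a(1+\chi_a)$. That bundle has a trivial summand of rank $s$, so its $j$-th Chern class vanishes for $j>d-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.sharp}]
(a) Theorem~\ref{th.main} gives freeness for $m\ge N$. Let $m<N$; we show that $A^{m+1}$ is not a summand of $H^m$.

Let $B$ be the $*$-algebra of continuous functions on $U(N)^\ZZ$ that depend on finitely many coordinates, and let $v^{(i)}\in M_N(B)$ be the $i$-th coordinate. Form the algebraic crossed product $B\rtimes\ZZ$ by a unitary $\gamma$ with $v^{(i)}\gamma=\gamma v^{(i+1)}$. The matrix $\gamma v^{(0)}$ and its entrywise adjoint are unitary, so $u\mapsto\gamma v^{(0)}$ defines a $*$-homomorphism $H\to B\rtimes\ZZ$.

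Let $\ell$ be the prime dividing $N$, and consider the characters
\[
 \chi_0=0,\qquad\chi_n=x_0+\dots+x_{n-1},\qquad\chi_{-n}=-(x_{-1}+\dots+x_{-n})\qquad(n>0).
\]
Write $B_n\le B$ for the space of functions of weight $\chi_n$. Then $\bigoplus_{n\in\ZZ}\gamma^nB_n$ is a graded $*$-subalgebra containing the entries of $\gamma v^{(0)}$ in degree one. So $H_n$ maps into $\gamma^nB_n$.

Suppose $A^{m+1}\mid H^m$, and apply Lemma~\ref{lem.graded} with $\Sigma=\{-M,\dots,M\}$. For $a=(n,l)$, write the images of $y_{ia}$ and $z_{ja}$ as $\gamma^n\eta_{ia}$ and $\zeta_{ja}\gamma^{-n}$, with $\eta_{ia}\in B_n$ and $\zeta_{ja}\in B$. Then $\sum_a\zeta_{ja}\eta_{ia}=\delta_{ij}$, so the $m+1$ vector-valued functions $(\eta_{ia})_a$ are pointwise independent. Restrict them to the product of the factors $U(N)$ with index $-M\le i<M$. Lemma~\ref{lem.chern}, with $d=(2M+1)m$, says that
\[
 \prod_{|n|\le M}(1+\chi_n)^m
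\]
has degree less than $2Mm$ modulo the $x_i^N$.

However, the monomial $\prod_{i=-M}^{M-1}x_i^m$ occurs in this product with coefficient $\pm1$. Indeed, $x_{M-1}^m$ can only come from the factor with $n=M$, after which $x_{M-2}^m$ can only come from $n=M-1$, and so on, and similarly for negative indices. This monomial has degree $2Mm$ and survives because $m<N$, which is the desired contradiction.

(b) Multiplication by the fundamental matrix is an isomorphism $A^N\to H_1^N$, so $H^N$ is free. Conversely, if $H^m$ is free then Lemmas~\ref{lem.graded} and~\ref{lem.chern}, with $s=d=2m$, show that $(1+x)^m=1$ in $\FF_2[x]/(x^N)$. The lowest non-constant term of $(1+x)^m$ is $x^{2^j}$, where $2^j$ is the largest power of $2$ dividing $m$. Hence $N$ divides $m$.

(c) Fix $m$ and choose $j$ with $2^j\ge m$. Since the index is infinite, it suffices to show that $A^s\mid H^m$ implies $s\le m2^j$.

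Apply Lemma~\ref{lem.graded} with $\Sigma$ the span of $x_1,\dots,x_n$ for some large $n>j$, and restrict the resulting functions to $\prod_{j<i\le n}U(4^i)$. We are then in the setting of Lemma~\ref{lem.chern} with $\ell=2$ and $d=m2^n$, and every linear form in $x_{j+1},\dots,x_n$ occurs $m2^j$ times among the $\chi_a$. The top homogeneous part of $\prod_a(1+\chi_a)$ is $\prod_{\chi\ne0}\chi^{m2^j}$, of degree $d-m2^j$. For the lexicographic order with $x_n>\dots>x_{j+1}$, its leading monomial is
\[
 \prod_{j<i\le n}x_i^{m2^{i-1}}.
\]
Since $m2^{i-1}<4^i$ for $i>j$, this monomial is non-zero modulo the $x_i^{4^i}$. Therefore $d-m2^j\le d-s$, as required.
\end{proof}

\end{document}
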